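\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ques}{Question}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal bounds for parabolic Choquard-Pekar inequalities]
{Optimal Initial Pointwise Bounds for Parabolic Choquard-Pekar Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be the heat kernel, $\alpha\in(0,n+2)$, $\lambda>0$, and $\sigma\ge0$. We determine, for all values of these parameters, whether the nonnegative classical solutions $u\in L^\lambda(\R^n\times(0,T))$ of
\[
0\le u_t-\Delta u\le(\Phi^{\alpha/n}*u^\lambda)u^\sigma\quad\text{in }\Omega\times(0,T)
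\]
obey a common bound on compact subsets of $\Omega$ as $t\to0^+$, and we find the best bound whenever there is one. This completes the answer to a question of Taliaferro. In the region he left open, a new critical exponent $\sigma=(n+1)/(n-1)$ appears, caused by rapidly moving peaks. Bounds persist on the entire critical curve, and for $\lambda=(n+2)/n$ the best bound contains a logarithm. The results also hold for the fundamental solutions of fractional heat operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the growth as $t\to0^+$ of nonnegative functions
\begin{equation}\label{1.1}
u\in C^{2,1}(\R^n\times(0,T))\cap L^\lambda(\R^n\times(0,T)),\quad n\ge1,
\end{equation}
for which
\begin{equation}\label{1.2}
0\le Hu\le(\Psi*u^\lambda)u^\sigma\quad\text{in }\Omega\times(0,T).
\end{equation}
Here $H=\partial_t-\Delta$, the set $\Omega\subset\R^n$ is open and nonempty, $0<T<\infty$, $\lambda>0$, $\sigma\ge0$, and
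\[
\Psi(x,t)=c_1t^{-\alpha/2}e^{-c_2|x|^2/t}\ \text{ for }t>0,\qquad \Psi(x,t)=0\ \text{ for }t\le0,
\]
with $\alpha\in(0,n+2)$ and $c_1,c_2>0$. We extend $u$ by zero outside $\R^n\times(0,T)$, convolve in $\R^{n+1}$, and read $u^0$ as $1$. The main examples of $\Psi$ are the power $\Phi^{\alpha/n}$ of the heat kernel $\Phi$ and the fundamental solution of $(\partial_t-\Delta)^{(n+2-\alpha)/2}$.

The elliptic model for \eqref{1.2} is the Choquard-Pekar equation \cite{L}, and pointwise bounds at an isolated singularity for the corresponding elliptic inequalities were obtained in \cite{GT1}. On the parabolic side, nonnegative solutions of $0\le Hu\le u^p$ admit an initial pointwise bound exactly when $p\le(n+2)/n$, see \cite{T2011}, and systems were treated in \cite{GT2}. Problem \eqref{1.1},\eqref{1.2} was introduced by Taliaferro \cite{T2017}. Call a continuous function $\varphi:(0,1)\to(0,\infty)$ a \emph{pointwise bound} if
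\[
\max_{x\in K}u(x,t)=O(\varphi(t))\quad\text{as }t\to0^+
\]
for every nonnegative solution $u$ of \eqref{1.1},\eqref{1.2} and every compact $K\subset\Omega$. His question is the following.

\begin{ques}[{\cite[Question 1.1]{T2017}}]\label{ques}
Given $\alpha$ and $\lambda$, which values of $\sigma$ admit a pointwise bound, and which bound is the best one?
\end{ques}

To describe what is known, put
\[
\lambda_0=\frac{n+2}{n},\qquad
\sigma_0(\lambda)=\begin{cases}
\frac{2(n+2)-\alpha}{n}-\lambda&\text{if }\lambda<\lambda_0,\\[2pt]
1+\frac{2-\alpha}{n+2}\lambda&\text{if }\lambda\ge\lambda_0.
\end{cases}
\]
By \cite[Theorems 1.1, 1.3, 1.4]{T2017}, no bound exists if $\sigma>\sigma_0(\lambda)$. If $\sigma<\sigma_0(\lambda)$, solutions are $O(t^{-n/2})$ when $\lambda<\lambda_0$ and $\sigma\le(n+2)/n$, and they are $o(t^{-(n+2)/(2\lambda)})$ when $\lambda\ge\lambda_0$. This leaves undecided the whole curve $\sigma=\sigma_0(\lambda)$ and the triangle
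\begin{equation}\label{triangle}
0<\lambda<\frac{n+2-\alpha}{n},\qquad \frac{n+2}{n}<\sigma<\sigma_0(\lambda).
\end{equation}
We are not aware of later work on either set.

We answer Question \ref{ques} in all cases. With $\frac{n+1}{n-1}=\infty$ for $n=1$, define
\[
\sigma_*(\lambda)=\begin{cases}
\min\left\{\sigma_0(\lambda),\frac{n+1}{n-1}\right\}&\text{if }\lambda<\lambda_0,\\[2pt]
\sigma_0(\lambda)&\text{if }\lambda\ge\lambda_0,
\end{cases}
\qquad
\varphi_*(t)=\begin{cases}
t^{-n/2}&\text{if }\lambda<\lambda_0,\\
t^{-n/2}|\log t|^{-\theta/\lambda_0}&\text{if }\lambda=\lambda_0,\\
t^{-(n+2)/(2\lambda)}&\text{if }\lambda>\lambda_0.
\end{cases}
\]
Here $\theta=1$, except that $\theta=2/\alpha$ in the case
\begin{equation}\label{exc}
\alpha>2,\qquad\lambda=\lambda_0,\qquad\sigma=\sigma_0(\lambda_0)=\frac{n+2-\alpha}{n}.
\end{equation}
The graph of $\sigma_*$ is drawn in Figure \ref{fig}. On and below it there is a bound.

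\begin{figure}[ht]
\begin{tikzpicture}[x=1.9cm,y=1.7cm]
\draw[->] (0,0)--(5.3,0) node[right]{$\lambda$};
\draw[->] (0,0)--(0,2.6) node[above]{$\sigma$};
\draw[very thick] (0,2)--(0.333,2)--(1.667,0.667)--(5,0);
\draw[dashed] (0,2.333)--(0.333,2);
\draw[dashed] (0,1.667)--(0.667,1.667);
\draw[dotted] (1.667,0)--(1.667,0.667);
\fill (1.667,0.667) circle (2pt);
\node[left] at (0,2.03){$\frac{n+1}{n-1}$};
\node[left] at (0,1.64){$\frac{n+2}{n}$};
\node[below] at (1.667,0){$\lambda_0$};
\node at (0.7,0.7){$O(t^{-n/2})$};
\node at (2.45,0.22){$o(t^{-(n+2)/(2\lambda)})$};
\node at (3,1.6){\emph{No pointwise bound}};
\end{tikzpicture}
\caption{The graph of $\sigma_*$ for $n=\alpha=3$. The dashed segments complete the triangle \eqref{triangle}, and the dot is the point \eqref{exc}.}
\label{fig}
\end{figure}

\begin{thm}\label{thm1}
Let $0\le\sigma\le\sigma_*(\lambda)$, let $u$ be a nonnegative solution of \eqref{1.1},\eqref{1.2}, and let $K\subset\Omega$ be compact. Then, as $t\to0^+$,
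\[
\max_{x\in K}u(x,t)=\begin{cases}
O(\varphi_*(t))&\text{if }\lambda<\lambda_0,\\
o(\varphi_*(t))&\text{if }\lambda\ge\lambda_0.
\end{cases}
\]
\end{thm}

The function $\varphi_*$ cannot be improved by any factor.

\begin{thm}\label{thm2}
Let $0\le\sigma\le\sigma_*(\lambda)$ and let $\varphi:(0,1)\to(0,\infty)$ be continuous with $\liminf_{t\to0^+}\varphi(t)/\varphi_*(t)=0$. Then \eqref{1.1},\eqref{1.2} with $\Omega=\R^n$ has a positive $C^\infty$ solution such that
\begin{equation}\label{notO}
u(0,t)\ne O(\varphi(t))\quad\text{as }t\to0^+.
\end{equation}
\end{thm}

Above the graph of $\sigma_*$, solutions can be arbitrarily large.

\begin{thm}\label{thm3}
Let $\sigma\ge0$ and $\sigma>\sigma_*(\lambda)$. For every continuous $\varphi:(0,1)\to(0,\infty)$, problem \eqref{1.1},\eqref{1.2} with $\Omega=\R^n$ has a positive $C^\infty$ solution satisfying \eqref{notO}.
\end{thm}

Since the problem is invariant under translations in $x$, these theorems show that
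\begin{center}
\emph{$\varphi$ is a pointwise bound if and only if $\sigma\le\sigma_*(\lambda)$ and $\varphi_*=O(\varphi)$ as $t\to0^+$.}
\end{center}
Both behaviors occur in the triangle \eqref{triangle} when $n\ge2$ and $\alpha<n+2-\frac{2}{n-1}$. Otherwise $t^{-n/2}$ is a bound throughout it. The logarithmic rates at $\lambda=\lambda_0$ are new even for $\sigma<\sigma_0(\lambda_0)$.

\begin{rem}
The following heuristic explains the exponent $(n+1)/(n-1)$. A peak of height $h$ and width $r$ survives only if it is fed by a source of size $h/r^2$. Where $\Psi*u^\lambda$ is bounded below, \eqref{1.2} allows this once $h$ is a large multiple of $r^{-2/(\sigma-1)}$. In time $r^2$ the peak can move a distance $r$ while it consumes mass $hr^n$. Carrying it over a unit distance therefore costs mass $hr^{n-1}$, and this can be made small as $r\to0$ exactly when $\sigma>(n+1)/(n-1)$. For such $\sigma$, tall peaks can be brought in from far away at almost no cost.
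\end{rem}

From \cite{T2011,T2017} we take the representation formula for nonnegative supertemperatures (Appendix \ref{secA}), the rescaling at scale $\sqrt t$, and the idea of building large solutions from a sequence of peaks. In place of the Moser iteration used there, we select a cylinder whose boundary carries little mass at every scale and examine the first point at which $u$ reaches a power of the distance to that boundary. This choice of point is a standard continuity device, related to the doubling lemma of \cite{PQS}. Solutions of the heat equation with moving singularities are studied in \cite{TY}, for instance; the moving peaks below are smooth.

Section \ref{sec2} contains the lemmas. Section \ref{sec3} treats $\lambda<\lambda_0$ and Section \ref{sec4} treats $\lambda\ge\lambda_0$. The part $\sigma>\sigma_0(\lambda)$ of Theorem \ref{thm3} is due to Taliaferro \cite{T2017}; a short proof is included in Appendix \ref{secB} for completeness.

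For $z=(x,t)$ we write $\|z\|=\max\{|x|,\sqrt{|t|}\}$ and $r\circ z=(rx,r^2t)$. The function $\|\cdot\|$ satisfies the triangle inequality. We set
\[
\B_r(z)=\{\zeta:\|\zeta-z\|<r\},\qquad Q_r(z)=B_r(x)\times(t-r^2,t),\qquad Q_r=Q_r(0),
\]
and denote by $(w)_{z,r}$ the mean of $w$ over $Q_r(z)$. All measures are nonnegative Borel measures. We often use that $\Phi$ and $\Psi$ vanish for $t\le0$ and that
\[
\Phi(z)\le C\|z\|^{-n},\qquad\Psi(z)\le C\|z\|^{-\alpha}.
\]

\section{Preliminary Lemmas}\label{sec2}

Define
\[
\beta_*=\min\Big\{n,\frac{n+2}{\lambda}\Big\},\qquad\kappa(\beta)=n+4-\alpha-\beta(\lambda+\sigma-1).
\]
Then $\sigma\le\sigma_0(\lambda)$ is equivalent to $\kappa(\beta_*)\ge0$.

\begin{rem}\label{red}
If $u$ solves \eqref{1.2}, then $u(x_1+Rx,R^2t)$ solves an inequality of the same form with a different $c_1$. By compactness, it is therefore enough to prove Theorem \ref{thm1} when $B_{16}(0)\times(0,256)\subset\Omega\times(0,T)$ and $K=\overline{B_1(0)}$. Theorem \ref{thmA} with $R=4$ then gives a finite measure $\mu$ on $\R^n\times[0,\infty)$ such that
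\begin{equation}\label{rep}
|u-\Phi*\mu|\le C\quad\text{in }B_4(0)\times(-\infty,16).
\end{equation}
For $|x_0|\le1$ and $0<\ell<1/100$ let
\begin{equation}\label{scale}
z_0=(x_0,9\ell^2),\qquad v(z)=\ell^{\beta_*}u(z_0+\ell\circ z).
\end{equation}
The function $v$ vanishes for $t\le-9$, is $C^{2,1}$ near $\overline{Q_2}$, and satisfies
\begin{equation}\label{veq}
0\le Hv\le\ell^{\kappa(\beta_*)}(\Psi*v^\lambda)v^\sigma\quad\text{in }Q_2.
\end{equation}
We have to estimate $v(0)$ as $\ell\to0$. In doing so, constants may depend on $u$ but never on $x_0$ or $\ell$.
\end{rem}

\begin{lem}\label{avg}
If $0<p<\lambda_0$ and $\mu$ is a finite measure on $\R^{n+1}$, then for all $z$ and $r>0$,
\[
\big((\Phi*\mu)^p\big)_{z,r}^{1/p}\le C(n,p)\sum_{k\ge1}(2^kr)^{-n}\mu(\B_{2^kr}(z)).
\]
\end{lem}

\begin{proof}
By H\"older's inequality we may take $p\ge1$. Since $np<n+2$, we have $\|\Phi\|_{L^p(\B_{3r}(0))}=Cr^{(n+2)/p-n}$, so Minkowski's inequality bounds the contribution of $\mu|_{\B_{2r}(z)}$ by the term $k=1$. For $k\ge2$, the set $\B_{2^kr}(z)\setminus\B_{2^{k-1}r}(z)$ has distance at least $2^{k-2}r$ from $Q_r(z)$. Its potential on $Q_r(z)$ is thus bounded by the $k$th term.
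\end{proof}

\begin{lem}\label{mv}
There is $C_0=C_0(n)$ with the following property. If $w\ge0$ is $C^{2,1}$ near $\overline{Q_r(z)}$ and $Hw\le F$ in $Q_r(z)$ for a constant $F\ge0$, then
\[
w(z)\le C_0(w)_{z,r}+r^2F.
\]
\end{lem}

\begin{proof}
Scale to $r=1$, $z=0$. Take $\chi\in C_c^\infty(\B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ on $\B_{1/2}(0)$. Then
\[
w(0)=\int_{Q_1}\Phi(-\zeta)\big(\chi Hw+wH\chi-2\nabla\chi\cdot\nabla w\big)\,d\zeta.
\]
The first term contributes at most $F$. The others are supported away from the origin, where $\Phi$ is smooth. After an integration by parts in space they contribute at most $C\int_{Q_1}w$.
\end{proof}

\begin{lem}\label{contact}
Let $\rho,\beta,M>0$ and let $v\ge0$ be continuous on $\overline{Q_\rho}$. Suppose $(\rho-\|\zeta\|)^\beta v(\zeta)\ge M$ for some $\zeta\in\overline{Q_\rho}$. Then there is $z\in\overline{Q_\rho}$ such that $d:=\rho-\|z\|>0$ and
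\begin{equation}\label{con}
v(z)=Md^{-\beta},\qquad v\le2^\beta Md^{-\beta}\quad\text{in }Q_{d/2}(z)\subset Q_\rho.
\end{equation}
\end{lem}

\begin{proof}
Let $z$ be a point with smallest time coordinate in the compact set where $(\rho-\|\zeta\|)^\beta v(\zeta)\ge M$. Then $d>0$. At earlier times the opposite strict inequality holds, so by continuity equality holds at $z$. Finally, $\rho-\|\zeta\|\ge d/2$ in $Q_{d/2}(z)$.
\end{proof}

The rest of this section prepares the examples. Let $D=\R^n\times(0,T)$. For a measure $\mu$ on $\R^n\times[0,\infty)$ put
\[
[\mu]=\int e^{|y|}\,d\mu(y,s)+\|\Phi*\mu\|_{L^{\max\{1,\lambda\}}(D)}.
\]
This quantity is countably subadditive. If it is finite, then $\Phi*\mu\in L^\lambda(D)$. For $\lambda<1$ this follows from H\"older's inequality and the estimate $\int_De^{|x|}\,\Phi*\mu\le C\int e^{|y|}d\mu$. Also, by Minkowski's inequality,
\begin{equation}\label{small}
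[\mu]\le C\int e^{|y|}\,d\mu\qquad\text{if }\lambda<\lambda_0.
\end{equation}

\begin{lem}\label{glue}
Let $\varphi:(0,1)\to(0,\infty)$. Suppose that for each small $\delta>0$ there are a nonzero measure $\nu$ carried by $\{t=0\}$ and a nonnegative $f\in C^\infty(\R^{n+1})$, supported in $\R^n\times[a,\delta]$ for some $a>0$, such that $w=\Phi*(\nu+f)$ satisfies
\begin{enumerate}
\item[(i)] $[\nu+f]\le C\delta$, with $C$ independent of $\delta$;
\item[(ii)] $f\le(\Psi*w^\lambda)w^\sigma$ in $D$;
\item[(iii)] $w(0,\tau)\ge\varphi(\tau)/\delta$ for some $\tau\in(0,\delta)$.
\end{enumerate}
Then \eqref{1.1},\eqref{1.2} with $\Omega=\R^n$ has a positive $C^\infty$ solution satisfying \eqref{notO}.
\end{lem}

\begin{proof}
Choose $\delta_j\le2^{-j}$ inductively so that the corresponding $f_j$ are supported in disjoint time intervals. Let $u=\sum w_j$. By (i), $u\in L^\lambda(D)$ and $u$ is the potential of a finite measure. In $\{t>0\}$ this measure has the smooth density $\sum f_j$, so $u$ is smooth there and $Hu=\sum f_j$. At each point at most one $f_j$ is nonzero, and $w_j\le u$. Hence (ii) gives \eqref{1.2}, and (iii) gives \eqref{notO}.
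\end{proof}

We use two building blocks. Fix a nonzero $\psi\in C_c^\infty(Q_1)$ with $0\le\psi\le1$ and let
\[
\psi_{z,r}(\zeta)=r^{-n-2}\psi\big(r^{-1}\circ(\zeta-z)\big).
\]
Let $g_r$ be the measure $\Phi(y,r^2)\,dy$ on $\{t=0\}$, so that $(\Phi*g_r)(x,t)=\Phi(x,t+r^2)$ for $t>0$. Finally, put
\[
S_r(x,t)=\overline{B_{4r}(x)}\times[t,t+4r^2],\qquad
\Lambda(r)=\begin{cases}1&\text{if }\lambda<\lambda_0,\\
|\log r|^{1/\lambda}&\text{if }\lambda=\lambda_0,\\
r^{(n+2)/\lambda-n}&\text{if }\lambda>\lambda_0.\end{cases}
\]

\begin{lem}\label{blocks}
For $0<r\le1/2$ and all $z$,
\begin{equation}\label{shadow}
\Phi*\psi_{z,r}\ge cr^{-n}\ \text{ in }S_r(z),\qquad\Phi*g_r\ge cr^{-n}\ \text{ in }S_r(0)\cap\{t>0\}.
\end{equation}
Moreover, $[g_r]\le C\Lambda(r)$, and $[\psi_{z,r}]\le C\Lambda(r)$ if $z=(0,t)$ with $t\ge r^2$.
\end{lem}

\begin{proof}
The functions $\Phi*\psi$ and $\Phi(x,t+1)$ are continuous and positive on $S_1(0)$, so \eqref{shadow} follows by scaling. For $\lambda<\lambda_0$ the other claims follow from \eqref{small}. Let $\lambda\ge\lambda_0$. The potentials are at most $C(r+\|\zeta-z\|)^{-n}$, with $z=0$ in the case of $g_r$. The $\lambda$th power of this function has integral at most $C\Lambda(r)^\lambda$ over $\B_1(z)$. Since $\lambda>1$, it has integral at most $CT$ over $D\setminus\B_1(z)$.
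\end{proof}

\section{The case $0<\lambda<\frac{n+2}{n}$}\label{sec3}

In this range $\beta_*=n$, and $u=\Phi$ proves Theorem \ref{thm2}. We deduce Theorem \ref{thm1} from the following estimate for sources of small mass.

\begin{thm}\label{eps}
Let $\lambda<\lambda_0$, $0\le\sigma\le\sigma_*(\lambda)$, and $A\ge1$. There are $\ep,C_*>0$, depending only on $A,n,\lambda,\sigma,\Psi$, with the following property. Suppose $v\ge0$ is $C^{2,1}$ near $\overline{Q_2}$, $\omega$ is a measure on $\R^{n+1}$ of total mass at most $\ep$, and
\begin{align}
v&\le A+\Phi*\omega&&\text{in }Q_2,\label{h1}\\
Hv&\le\big(A+\Psi*(\mathbf 1_{Q_2}v^\lambda)\big)v^\sigma&&\text{in }Q_1.\label{h2}
\end{align}
Then $v(0)\le C_*$.
\end{thm}

\begin{proof}
Fix $\beta$ with
\begin{equation}\label{beta}
0<\beta<n,\qquad\beta\ge n-1,\qquad a:=2-\beta(\sigma-1)\ge0.
\end{equation}
For $n\ge2$ take $\beta=n-1$, which is allowed because $\sigma\le(n+1)/(n-1)$. For $n=1$ take $\beta$ small. As $\kappa$ is affine, $\kappa(0)>0$, and $\kappa(n)\ge0$, we have $\kappa(\beta)>0$. Put $M=C_0A+1$. We assume $\ep\le1$, and the constants below depend only on $A,n,\lambda,\sigma,\Psi$.

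\medskip\noindent\textbf{Step 1. Choice of a cylinder.}
Apply the weak type $(1,1)$ Hardy-Littlewood inequality on $\R$ to the image of $\omega$ under $\zeta\mapsto\|\zeta\|$. It yields $\rho\in(1/2,1)$ such that
\begin{equation}\label{shell}
\omega\{\zeta:\rho-r<\|\zeta\|<\rho+r\}\le C\ep r\quad\text{for all }r>0.
\end{equation}
We claim that $v(0)<M\rho^{-\beta}$ if $\ep$ is small, which proves the theorem with $C_*=2^\beta M$. Suppose not, and let $z$ and $d$ be given by Lemma \ref{contact}.

If $r\ge d$ and $\zeta\in\B_r(z)$, then $|\,\|\zeta\|-\rho|<2r$. By \eqref{shell} and $0<n-\beta\le1$,
\[
\omega(\B_r(z))\le C\ep\min\{r,1\}\le C\ep r^{n-\beta}\quad\text{for }r\ge d.
\]
Since $\beta>0$, Lemma \ref{avg} now gives
\begin{equation}\label{mor}
\big((\Phi*\omega)^p\big)_{z,r}^{1/p}\le C\ep r^{-\beta}\quad\text{for }r\ge d,\ p\in\{1,\lambda\}.
\end{equation}
Together with \eqref{h1}, this implies
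\begin{equation}\label{mor2}
\int_{Q_r(z)\cap Q_2}v^\lambda\le Cr^{n+2-\beta\lambda}\quad\text{for }d\le r\le6.
\end{equation}

\noindent\textbf{Step 2. The source near $z$.}
Let $z'\in Q_{d/4}(z)$. Only points of $Q_2\cap Q_3(z)$ contribute to the convolution in \eqref{h2} at $z'$. By \eqref{con} and $\alpha<n+2$, the set $Q_{d/2}(z)$ contributes at most $Cd^{n+2-\alpha-\beta\lambda}$. The remaining points are covered by the sets $Q_r(z)\setminus Q_{r/2}(z)$ with $r=2^kd<6$, $k\ge0$. On such a set $\|z'-\zeta\|\ge r/4$, so by \eqref{mor2} it contributes at most $Cr^{n+2-\alpha-\beta\lambda}$. Now $n+2-\alpha-\beta\lambda=\kappa(\beta)-a$, where $a\ge0$ and $\kappa(\beta)>0$. Hence
\[
\Psi*(\mathbf 1_{Q_2}v^\lambda)(z')\le Cd^{-a}\sum_{k\ge0,\ 2^kd<6}(2^kd)^{\kappa(\beta)}\le Cd^{-a}.
\]
From \eqref{h2}, \eqref{con}, and $d\le1$ we conclude that
\begin{equation}\label{src}
Hv\le Cd^{-a-\beta\sigma}=Cd^{-\beta-2}\quad\text{in }Q_{d/4}(z).
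\end{equation}

\noindent\textbf{Step 3. The contradiction.}
Let $0<\eta\le1/4$ and apply Lemma \ref{mv} in $Q_{\eta d}(z)$. By \eqref{h1}, \eqref{mor}, and \eqref{src},
\begin{align*}
Md^{-\beta}=v(z)&\le C_0A+C_0\eta^{-n-2}(\Phi*\omega)_{z,d}+C\eta^2d^{-\beta}\\
&\le\big(C_0A+C\eta^{-n-2}\ep+C\eta^2\big)d^{-\beta}.
\end{align*}
Thus $1\le C\eta^{-n-2}\ep+C\eta^2$. This is false if we choose first $\eta$ and then $\ep$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for $\lambda<\lambda_0$]
We verify the hypotheses of Theorem \ref{eps} for the function $v$ in \eqref{scale}. Let $\omega$ be the image of $\mu|_{\R^n\times(0,9\ell^2)}$ under the inverse of $z\mapsto z_0+\ell\circ z$. Its mass tends to zero with $\ell$, uniformly in $x_0$. The part of $\mu$ on $\{t=0\}$ has potential at most $C\ell^{-n}$ in $Q_{2\ell}(z_0)$. So \eqref{rep} gives \eqref{h1} with $A$ independent of $x_0$ and $\ell$.

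Next,
\[
\int_{Q_r(z_0)}u^\lambda\le Cr^{n+2-n\lambda}\quad\text{for all }r>0.
\]
For $r\le2$ this follows from \eqref{rep} and Lemma \ref{avg}, and for $r>2$ from \eqref{1.1}. After scaling it reads $\int_{Q_r}v^\lambda\le Cr^{n+2-n\lambda}$. Let $z=(x,t)\in Q_1$ and $\zeta=(y,s)\notin Q_2$ with $-9<s<t$. Then $\|z-\zeta\|\ge1$ and $t-s<9$, whence $\Psi(z-\zeta)\le Ce^{-c|y|^2}$. Therefore
\[
\int_{\R^{n+1}\setminus Q_2}\Psi(z-\zeta)v(\zeta)^\lambda\,d\zeta\le C\sum_{k\ge2}e^{-c4^k}2^{k(n+2-n\lambda)}\le C.
\]
Since $\ell^{\kappa(n)}\le1$, \eqref{veq} gives \eqref{h2} after we increase $A$. Hence $u(x_0,9\ell^2)\le C_*\ell^{-n}$ for all $|x_0|\le1$ and all small $\ell$.
\end{proof}

In view of Appendix \ref{secB}, the next result completes the proof of Theorem \ref{thm3}.

\begin{thm}\label{move}
Let $n\ge2$, $\lambda<\lambda_0$, and $\sigma>(n+1)/(n-1)$. For every $\varphi:(0,1)\to(0,\infty)$, problem \eqref{1.1},\eqref{1.2} with $\Omega=\R^n$ has a positive $C^\infty$ solution satisfying \eqref{notO}.
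\end{thm}

\begin{proof}
We use Lemma \ref{glue}. Choose $\beta$ with $2/(\sigma-1)<\beta<n-1$, so that
\[
\gamma:=\beta(\sigma-1)-2>0\quad\text{and}\quad n-\beta>1.
\]
Given $\delta$, let $\tau=\delta/2$ and let $\nu$ be the measure $\delta e^{-2|y|}dy$ on $\{t=0\}$. Then $[\nu]\le C\delta$ by \eqref{small}. Using $e^{-2|x-y|}\ge e^{-2|x|}e^{-2|y|}$ twice, we get first $\Phi*\nu\ge c\delta e^{-2|x|}$ in $D$ and then
\begin{equation}\label{back}
\Psi*(\Phi*\nu)^\lambda\ge c_\delta e^{-2\lambda|x|}\quad\text{in }\R^n\times[\tau/2,\tau].
\end{equation}
Here and below $c_\delta>0$ may depend on $\delta$ but not on the parameter $\ep\in(0,1/2)$, which we now introduce. Put
\[
r_k=\frac{\ep}{k},\qquad z_1=(0,\tau),\qquad z_{k+1}=z_k+(r_ke_1,-r_k^2),\qquad
f=\sum_{k\ge1}r_k^{n-\beta}\psi_{z_k,r_k},
\]
where $e_1$ is a unit vector. The cylinders $P_k=Q_{r_k}(z_k)$ occupy disjoint time intervals. Since $\sum r_k^2<2\ep^2$, they lie in $\R^n\times(\tau/2,\tau)$ for small $\ep$. Since $\sum r_k=\infty$, they leave every compact set. Thus $f\in C^\infty(\R^{n+1})$. In $P_k$ we have $f\le r_k^{-\beta-2}$ and $|x|\le\ep(1+\log k)$. By \eqref{small},
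\[
[f]\le C\ep^{n-\beta}\sum_{k\ge1}k^{\ep-(n-\beta)}\to0\quad\text{as }\ep\to0.
\]
So (i) holds for small $\ep$.

Because $r_k\le2r_{k+1}$, we have $P_k\subset S_{r_{k+1}}(z_{k+1})$. By \eqref{shadow}, the function $w=\Phi*(\nu+f)$ therefore satisfies $w\ge cr_k^{-\beta}$ in $P_k$. Combining this with \eqref{back}, we find in $P_k$ that
\[
(\Psi*w^\lambda)w^\sigma\ge c_\delta k^{-2\lambda\ep}r_k^{-\beta\sigma}
=c_\delta\ep^{-\gamma}k^{\gamma-2\lambda\ep}\,r_k^{-\beta-2}.
\]
For small $\ep$ the right side is at least $r_k^{-\beta-2}$ for every $k$, which gives (ii). Finally, \eqref{shadow} yields $w(0,\tau)\ge c\ep^{-\beta}$. As $\tau$ does not depend on $\ep$, (iii) also holds for small $\ep$.
\end{proof}

\begin{rem}
In this proof each peak arrives from infinity in finite time. If $\Omega$ is bounded, we may end the sum defining $f$ at the first $P_k$ that misses $\Omega\times\R$. Inequality \eqref{1.2} still holds in $\Omega\times(0,T)$, and the resulting solution is bounded in $\R^n\times[t_1,T)$ for every $t_1>0$.
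\end{rem}

\section{The case $\lambda\ge\frac{n+2}{n}$}\label{sec4}

Throughout this section $0\le\sigma\le\sigma_0(\lambda)$, and we abbreviate
\[
\beta=\beta_*=\frac{n+2}{\lambda},\qquad\kappa=\kappa(\beta)=2-\alpha-\beta(\sigma-1)\ge0.
\]
With $v$ as in \eqref{scale}, let
\[
M=\min\Big\{1,\ \max_{z\in\overline{Q_1}}(1-\|z\|)^\beta v(z)\Big\}.
\]
Scaling preserves the $L^\lambda$ norm, so
\begin{equation}\label{E}
\|v\|_{L^\lambda(\R^n\times(-\infty,0))}=E(\ell):=\|u\|_{L^\lambda(\R^n\times(0,9\ell^2))}\to0\quad\text{as }\ell\to0.
\end{equation}

\begin{lem}\label{key}
Suppose $(v)_{z,r}\le mr^{-\beta}$ for all $z\in\overline{Q_1}$ and $0<r\le1$. Then
\begin{equation}\label{Mineq}
M\le C\eta^{-\beta}m+C\eta^2\ell^\kappa M^\sigma\quad\text{for }0<\eta\le1/4.
\end{equation}
\end{lem}

\begin{proof}
We may assume $M>0$. Take $z$ and $d$ from Lemma \ref{contact} with $\rho=1$, and let $z'\in Q_{d/4}(z)$. By \eqref{con}, the set $Q_{d/2}(z)$ contributes at most $Cd^{n+2-\alpha-\beta\lambda}=Cd^{-\alpha}$ to $(\Psi*v^\lambda)(z')$. All other contributing points are at distance at least $d/4$ from $z'$, and by \eqref{E} they add at most $Cd^{-\alpha}$. Since $\alpha+\beta\sigma\le\beta+2$, \eqref{veq} and \eqref{con} give
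\[
Hv\le C\ell^\kappa M^\sigma d^{-\beta-2}\quad\text{in }Q_{d/4}(z).
\]
Apply Lemma \ref{mv} in $Q_{\eta d}(z)$ and multiply by $d^\beta$.
\end{proof}

For $\lambda=\lambda_0$, integrability of $u^\lambda$ forces logarithmic decay of the measure in \eqref{rep}.

\begin{lem}\label{logmass}
If $\lambda=\lambda_0$, then
\[
N(r):=\sup_{|x|\le1}\mu(\B_r(x,0))=o(|\log r|^{-1/\lambda})\quad\text{as }r\to0^+.
\]
\end{lem}

\begin{proof}
Let $|x|\le1$, $r<1/4$, $2r^2<t<r$, and $|y-x|<\sqrt t$. If $(\xi,s)\in\B_r(x,0)$ and $s\ge0$, then $t/2\le t-s\le t$ and $|y-\xi|\le2\sqrt t$. Hence
\[
(\Phi*\mu)(y,t)\ge ct^{-n/2}\mu(\B_r(x,0)).
\]
Raise this to the power $\lambda$ and integrate over these $(y,t)$. Since $n\lambda=n+2$, \eqref{rep} gives
\[
N(r)^\lambda\log\frac1{2r}\le C\int_{B_2(0)\times(0,r)}(u^\lambda+1)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for $\lambda\ge\lambda_0$]
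By H\"older's inequality, Lemma \ref{key} applies with $m=CE(\ell)$. Letting $\ell\to0$ and then $\eta\to0$ in \eqref{Mineq}, we see that $M\to0$ uniformly in $x_0$. In particular $M<1$ for small $\ell$, and then
\begin{equation}\label{uM}
\ell^\beta u(x_0,9\ell^2)=v(0)\le M.
\end{equation}
This proves the theorem for $\lambda>\lambda_0$.

Now let $\lambda=\lambda_0$, so that $\beta=n$. Let $z\in\overline{Q_\ell(z_0)}$ and $0<r\le\ell$. If $2^kr\le\sqrt\ell$, then $\B_{2^kr}(z)\subset\B_{2\sqrt\ell}(x_0,0)$. We use this in Lemma \ref{avg}, and bound the terms with $2^kr>\sqrt\ell$ using the total mass of $\mu$. With \eqref{rep} we obtain
\[
(u)_{z,r}\le Cr^{-n}N(2\sqrt\ell)+C\ell^{-n/2}\le Cr^{-n}\big(N(2\sqrt\ell)+\ell^{n/2}\big).
\]
By Lemma \ref{logmass}, \eqref{Mineq} therefore holds with $m=o(|\log\ell|^{-1/\lambda})$, uniformly in $x_0$. We may assume $M>0$, and we distinguish three cases.

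\medskip\noindent\textbf{Case I.} If $\kappa>0$, the choice $\eta=1/4$ gives $M\le Cm+C\ell^\kappa$.

\medskip\noindent\textbf{Case II.} If $\kappa=0$ and $\alpha\le2$, then $\sigma=(n+2-\alpha)/n\ge1$, so $M^\sigma\le M$. A small fixed $\eta$ gives $M\le Cm$.

\medskip\noindent\textbf{Case III.} If $\kappa=0$ and $\alpha>2$, we are in the case \eqref{exc}, and $1-\sigma=(\alpha-2)/n$. Take $\eta=cM^{(1-\sigma)/2}$ with $c$ so small that the last term of \eqref{Mineq} is at most $M/2$. This gives $M^{\alpha/2}=M^{1+n(1-\sigma)/2}\le Cm$.

\medskip
In each case $M=o(|\log\ell|^{-\theta/\lambda})$, and \eqref{uM} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $\lambda\ge\lambda_0$]
We again use Lemma \ref{glue}. Suppose first that \eqref{exc} fails. Take $f=0$ and $\nu=\delta\Lambda(\sqrt\tau)^{-1}g_{\sqrt\tau}$. Then (i) holds by Lemma \ref{blocks}, (ii) is trivial, and $w(0,\tau)\ge c\delta\varphi_*(\tau)$. The hypothesis on $\varphi$ provides arbitrarily small $\tau$ for which (iii) holds.

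Suppose now that \eqref{exc} holds, so that $0<\sigma<1$. We make a special choice of $\psi$. Take a nonzero $\chi\in C_c^\infty(Q_1)$ with $0\le\chi\le1$ and an integer $k\ge1/(1-\sigma)$, and set $\psi=\chi^{k-1}$. Then $H(\chi^k)\le k\chi^{k-1}H\chi\le C\psi$, so $\chi^k=\Phi*H(\chi^k)\le C\,\Phi*\psi$. Consequently
\begin{equation}\label{self}
\psi\le\chi^{k\sigma}\le C(\Phi*\psi)^\sigma.
\end{equation}
For small $\tau$ and for $b\in(0,\delta]$ put
\[
L=|\log\tau|,\qquad r=\sqrt\tau\,L^{-\frac{\alpha-2}{\alpha(n+2)}},\qquad
\nu=\delta L^{-1/\lambda}g_\tau,\qquad f=bL^{-1/\lambda}\psi_{(0,\tau),r}.
\]
For small $\tau$ we have $r^2<\tau/2$ and $|\log r|\le L$. Hence $f$ is supported in $P=B_{\sqrt\tau}(0)\times(\tau/2,\tau)$, and (i) follows from Lemma \ref{blocks}. Since $(\Phi*\nu)(y,s)=\delta L^{-1/\lambda}\Phi(y,s+\tau^2)$,
\[
\int_{\tau^2}^{\tau/4}\!\int_{|y|<\sqrt s}(\Phi*\nu)^\lambda\,dy\,ds\ge\frac{c\delta^\lambda}{L}\int_{\tau^2}^{\tau/4}\frac{ds}{s}\ge c\delta^\lambda.
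\]
For $(x,t)\in P$ and $(y,s)$ in this region of integration, $\Psi(x-y,t-s)\ge c\tau^{-\alpha/2}$. Thus
\begin{equation}\label{low}
\Psi*w^\lambda\ge c\delta^\lambda\tau^{-\alpha/2}\quad\text{in }P.
\end{equation}
Let $h=bL^{-1/\lambda}r^{-n}$. Using $n\lambda=n+2$ and $1-\sigma=(\alpha-2)/n$, we compute
\[
h=b\tau^{-n/2}L^{-2/(\alpha\lambda)}=b\varphi_*(\tau),\qquad h^{1-\sigma}r^{-2}=b^{1-\sigma}\tau^{-\alpha/2}.
\]
Scaling \eqref{self} gives
\[
f\le Ch^{1-\sigma}r^{-2}(\Phi*f)^\sigma\le Cb^{1-\sigma}\tau^{-\alpha/2}w^\sigma.
\]
By \eqref{low}, (ii) holds if $b$ is small depending on $\delta$, but not on $\tau$. Finally, $w(0,\tau)\ge ch=cb\varphi_*(\tau)$ by \eqref{shadow}. The hypothesis on $\varphi$ again provides arbitrarily small $\tau$ satisfying (iii).
\end{proof}

\appendix

\section{Representation formula}\label{secA}

The following is contained in \cite[Theorem A.1]{T2017}, taken with $(R_1,R_2,R_3)=(R^2,4R^2,16R^2)$. See also \cite[Lemma 2.1]{T2011}.

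\begin{thm}\label{thmA}
Let $u\ge0$ be $C^{2,1}$ with $Hu\ge0$ in $B_{4R}(0)\times(0,16R^2)$. Then $Hu$ is integrable over $U=B_{2R}(0)\times(0,4R^2)$. Moreover, there is a finite measure $\nu$ on $B_{2R}(0)\times\{0\}$ such that $u-\Phi*(\nu+\mathbf 1_UHu)$ is bounded in $B_R(0)\times(0,R^2)$.
\end{thm}

\section{Large solutions for $\sigma>\sigma_0(\lambda)$}\label{secB}

We prove Theorem \ref{thm3} for $\sigma>\sigma_0(\lambda)$, that is, the result of \cite[Theorems 3.2 and 5.3]{T2017}, by means of Lemma \ref{glue}. Since $\kappa(\beta_*)<0$, we can fix $\beta\in(0,\beta_*)$ with $\kappa(\beta)<0$. For small $r>0$ let $r_k=2^{-k}r$ and $z_k=(0,t_k)$, where $t_0=0$ and $t_k=t_{k-1}+r_{k-1}^2$. Put
\[
\nu=r^{n-\beta}g_r,\qquad f=\sum_{k=1}^Jr_k^{n-\beta}\psi_{z_k,r_k}.
\]
By Lemma \ref{blocks} and $\beta<\beta_*$,
\[
[\nu+f]\le C\sum_{k\ge0}r_k^{n-\beta}\Lambda(r_k)\to0\quad\text{as }r\to0,
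\]
uniformly in $J$. For $1\le k\le J$ we have $Q_{2r_k}(z_k)\subset S_{r_{k-1}}(z_{k-1})$, so $w\ge cr_k^{-\beta}$ in $Q_{2r_k}(z_k)$ by \eqref{shadow}. If $z\in Q_{r_k}(z_k)$, then $Q_{r_k}(z)\subset Q_{2r_k}(z_k)$. Integrating over $Q_{r_k}(z)$, we get
\[
\big((\Psi*w^\lambda)w^\sigma\big)(z)\ge cr_k^{n+2-\alpha-\beta(\lambda+\sigma)}=cr_k^{\kappa(\beta)}r_k^{-\beta-2}\ge f(z)
\]
for small $r$. Fix $r$ so small that $2r^2<\delta$ and that (i) and (ii) hold for all $J$. We have $w(0,t_J)\ge cr_J^{-\beta}$, while $t_J$ stays in $[r^2,2r^2]$, where $\varphi$ is bounded. So (iii) holds for large $J$. \qed

\end{document}
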